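# Localization of charge and spin of 1D impenetrable fermions in an arbitrarily weak random magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the 1D Hubbard model with infinite repulsion in a random potential and a random magnetic field of amplitude $B$. Exact diagonalization at the band center indicates that a weak field destroys Anderson localization and that only a strong field restores it. We prove that, in the Gibbs state at any finite temperature, charge and spin are localized for every $B>0$. The conserved spin pattern locks to the field, which produces exact quasi-local integrals of motion. For all times and system sizes, the mean square charge and spin transferred across a bond are $O((\beta B)^{-4})$ and $O((\beta B)^{-2})$, and both dc conductivities vanish. Infinite temperature and atypical patterns, such as the Néel pattern, are not covered.

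*Introduction.* Many-body localization (MBL) is the survival of Anderson localization in the presence of interactions [1]. The proofs known to us work in extreme regimes. Imbrie's theorem [2], recently amended and extended [3], needs strong disorder and an assumption on level statistics. Ref. [3] removes this assumption for chains with heavy-tailed weak links. Subdiffusion is proved at strong disorder [4]. For the random XXZ chain, localization is known in fixed energy intervals at the bottom of the spectrum [5].

In a Hubbard chain, disorder can couple to charge or to spin. Bahovadinov, Kurlov, Altshuler and Shlyapnikov [6] studied the limit of infinite repulsion, where a random potential of amplitude $W$ gives a one-particle problem. They diagonalized rings of up to 20 sites, using mid-spectrum states with the Néel pattern. They concluded that at $W\approx2$ a field $B\approx0.01$ delocalizes the system, and that localization returns only at $B\approx8$. The matrix elements computed in Ref. [7] support this picture, and numerics for the $t$–$J$ chain also find localization at strong fields [8]. At infinite temperature, the spin memory guaranteed by the conserved pattern disappears in the bulk as the system grows [9].

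Here we prove that at finite temperature no strong field is needed. Equilibrium spins are correlated with the local field, so the pattern records a noisy copy of the field. Since the pattern is conserved, comparing the two tells where each particle belongs, at all times.

The proof adapts several earlier ideas. Aligning two sequences through their block sums comes from trace reconstruction [10,11], and a related inference problem is the planted directed polymer [12]. For the decay of thermal correlations we use Araki's locality estimate [13], the inclusion–exclusion argument of Kimura and Kuwahara [14], and a two-copy exchange as in Ref. [15]. What is new is the pinning of the quantum chain and the resulting integrals of motion.

*Model and its symmetries.* On an open chain of $L$ sites, let

$$H=-\sum_{x<L}\sum_{\sigma}\mathcal P(c^\dagger_{x\sigma}c_{x+1,\sigma}+\mathrm{H.c.})\mathcal P+V\sum_{x<L}n_xn_{x+1}+\sum_x\Big(\varepsilon_xn_x+\tfrac12h_xm_x\Big).\tag{1}$$

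Here $\mathcal P$ excludes double occupancy, $n_x=n_{x\uparrow}+n_{x\downarrow}$ and $m_x=n_{x\uparrow}-n_{x\downarrow}$. The variables $\varepsilon_x\in[-W,W]$ and $h_x\in[-B,B]$ are independent and uniform. The model of Ref. [6] has $V=0$. Rings are discussed below.

Particles cannot pass each other. The pattern $(\sigma_1,\dots,\sigma_N)$, which lists the spins $\pm1$ from left to right, is therefore conserved. The charge and spin to the left of a bond are

$$N_x=\sum_{y\le x}n_y,\qquad M_x=\sum_{y\le x}m_y=S(N_x),\qquad S(k)=\sigma_1+\dots+\sigma_k .$$

We work in the state $\rho\propto e^{-\beta(H-\mu N)}$, with $\beta$ of either sign. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$. Let $\mathbb P$ be the joint law of the disorder and of a configuration $s$ drawn with probability $\langle s|\rho|s\rangle$. Diagonal operators are random variables under $\mathbb P$, with $L^p$ norms $\|\cdot\|_p$.

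Fix any $A\ge|\beta|(1+|V|+|\mu|+W+B)$. Unless stated otherwise, $c,C>0$ depend only on $A$. For $\beta B\ne0$, put

$$\eta=|\beta|B/2,\qquad\Lambda=\lceil\eta^{-2}\rceil .$$

*Localization measures.* Choose eigenstates $|\alpha\rangle$ with definite patterns, and let $p_\alpha$ be their Gibbs weights. The eigenstate variance and the largest mean square transfer are

$$\mathcal V(O)=\mathbb E\sum_\alpha p_\alpha\mathrm{Var}_\alpha(O),\qquad\Delta(O)=\mathbb E\sup_t\big\langle(O(t)-O)^2\big\rangle .$$

In an ergodic system, $\mathcal V(N_{L/2})$ grows like $L$. In any eigenstate, $\|(O(t)-O)|\alpha\rangle\|^2\le4\mathrm{Var}_\alpha(O)$, so $\Delta\le4\mathcal V$.

The total charge current is $J=i[H,\sum_xxn_x]$. Its spectral measure and the Kubo conductivity are

$$\mathfrak m_c=\frac1L\mathbb E\sum_{\alpha,\alpha'}p_\alpha|J_{\alpha'\alpha}|^2\delta_{E_{\alpha'}-E_\alpha},\qquad\sigma_c(\omega)\,d\omega=\pi\frac{1-e^{-\beta\omega}}{\omega}\,\mathfrak m_c(d\omega).$$

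Replacing $n_x$ by $m_x$ defines $\mathfrak m_s$ and $\sigma_s$.

*Potential disorder.* The case $B=V=0$, $W>0$ is known [6,7,16], and we record it in our notation. Each pattern sector describes free spinless fermions with Anderson eigenfunctions $\phi_j$. In every Slater determinant of these functions,

$$\mathrm{Var}(N_x)\le\sum_{j\ne j'}\Big|\sum_{y\le x}\phi_j(y)\phi_{j'}(y)\Big|^2=\sum_{y\le x<z}\sum_j\phi_j(y)^2\phi_j(z)^2 .$$

The Kunz–Souillard theorem [17] states that $\mathbb E\sum_j|\phi_j(y)\phi_j(z)|\le C_We^{-c_W|y-z|}$, uniformly in $L$. Hence $\mathcal V(N_x)$ is bounded. So is $\mathcal V(M_x)$, because $S$ is 1-Lipschitz.

*Random magnetic field.* Our main result is the following.

**Theorem 1.** *Let $B>0$, $\beta\neq0$ and $\gamma=1/140$. For every $L$ there are disorder-dependent diagonal operators $u_x,v_x$, $0\le x\le L$, which vanish at $x=0,L$ and have the following properties.*

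*(i) For each disorder realization, $N_x-u_x$ and $M_x-v_x$ are functions of the pattern. In particular, they commute with $H$.*

*(ii) For all $y\ge0$,*
$$\mathbb P(|u_x|>y\Lambda)+\mathbb P(|v_x|>y\sqrt\Lambda)\le Ce^{-cy^\gamma}.$$

*(iii) For $1\le r\le L$ there are functions $u_x^{(r)},v_x^{(r)}$ of the disorder and configuration within distance $r$ of $x$, bounded in modulus by $r$, such that*
$$\Lambda^{-1}\|u_x-u_x^{(r)}\|_2+\Lambda^{-1/2}\|v_x-v_x^{(r)}\|_2\le Ce^{-c(r/\Lambda^2)^\gamma}.$$

Thus $n_x-u_x+u_{x-1}$ and $m_x-v_x+v_{x-1}$ are exact, commuting integrals of motion, quasi-local in the thermal norm. They sum to the total charge and spin.

The proof is in the Supplemental material. The following heuristic explains the scales. Across $\ell$ sites the particle count is uncertain by $\sqrt\ell$, so the pattern can be compared with the field only through sums over blocks of that length. Each of the $\sqrt\ell$ blocks carries a correlation of order $\eta$. The total is significant when $\eta^2\sqrt\ell\gtrsim1$. This gives $\ell\sim\Lambda^2$ and an uncertainty of $\Lambda$ particles.

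**Corollary 2.** *Under the same assumptions, the following bounds hold uniformly in $L$ and $x$.*

*(a) $\mathcal V(N_x),\Delta(N_x)\le C(\beta B)^{-4}$ and $\mathcal V(M_x),\Delta(M_x)\le C(\beta B)^{-2}$.*

*(b) For $0<\omega\le1$,*
$$\int_{-\omega}^{\omega}|\sigma_c|\le C|\beta|\Lambda^4\omega^2,\qquad\int_{-\omega}^{\omega}|\sigma_s|\le C|\beta|\Lambda^3\omega^2.$$
*The Drude weights and dc conductivities therefore vanish in the thermodynamic limit.*

*(c) There is $C'=C'(A)$ such that, on every interval $I$ of $\lceil C'\Lambda\rceil$ sites, the average over $x\in I$ and over long times of $\mathbb E[\langle m_x(t)m_x\rangle-\langle m_x\rangle^2]$ is at least $c(\beta B)^2$.*

*Proof.* (a) By (i), $\mathrm{Var}_\alpha(N_x)=\mathrm{Var}_\alpha(u_x)$. Hence $\mathcal V(N_x)\le\|u_x\|_2^2\le C\Lambda^2$ by (ii). The spin is treated in the same way.

(b) Since $\sum_xxn_x=LN-\sum_{x<L}N_x$, we have $J=-i[H,U]$ with $U=\sum_xu_x$. So $\mathfrak m_c$ has no atom at zero, and $\int\omega^{-2}\mathfrak m_c(d\omega)\le\mathrm{Var}_{\mathbb P}(U)/L$. Use (iii) with $r=\lfloor|x-y|/3\rfloor$, together with the clustering property (II) of the Supplemental material. This gives

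$$|\mathrm{Cov}_{\mathbb P}(u_x,u_y)|\le C\Lambda^2e^{-c(|x-y|/\Lambda^2)^\gamma}.$$

Thus $\mathrm{Var}_{\mathbb P}(U)\le C\Lambda^4L$ and $\mathfrak m_c([-\omega,\omega])\le C\Lambda^4\omega^2$. For the spin, the prefactor of the covariance is $\Lambda$ instead of $\Lambda^2$.

(c) Let $\|O\|_*^2=\mathbb E[\langle O^\dagger O\rangle-|\langle O\rangle|^2]$. The time average $O\mapsto\bar O$ is the orthogonal projection onto conserved operators, and the quantity in (c) is the average of $\|\bar m_x\|_*^2$ over $I$. For $M_I=\sum_{x\in I}m_x$, Eq. (S3) gives $\|M_I\|_*^2\ge c|I|$. Theorem 1 gives $\|M_I-\bar M_I\|_*\le C\sqrt\Lambda$. For large $C'$ it follows that $\sum_{x\in I}\|\bar m_x\|_*\ge c\sqrt{|I|}$. The Cauchy–Schwarz inequality completes the proof. ∎

*Two-component disorder.* Theorem 1 places no condition on $W$. Combining it with the potential case gives the finite-temperature phase diagram of the model with $V=0$:

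**At every finite temperature and every $(B,W)\ne(0,0)$, charge and spin transfer are bounded uniformly in time and system size.**

No transition to a charge or spin conductor occurs anywhere in the plane. A remnant of the reentrance found in Ref. [6] can only be a non-monotonic dependence of a finite quantity on $B$.

The transfer bounds also hold in the thermodynamic limit of a ring. Fix an interval and a time, and open the ring far from the interval. By the Lieb–Robinson bound [18], the evolved charge and spin of the interval change by $o(1)$ in norm as $L\to\infty$. The Gibbs state of the ring is at most $C$ times that of the open chain, because the proof of Lemma 1(a) applies to the closing bond as well.

The constants stay bounded as $\beta\to0$. At fixed $B>0$, the eigenstate variance is therefore $o(L)$ whenever $|\beta|\gg L^{-1/4}$. Some such restriction is needed for this mechanism: at $\beta=0$, the variance of $N_{L/2}$ given the pattern is of order $L$.

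*Conclusions.* At any finite temperature, an arbitrarily weak random magnetic field pins the spin pattern of impenetrable fermions and stops charge and spin transport. The proof needs neither strong disorder nor an assumption on level statistics.

The result does not contradict the data of Ref. [6]. Those data concern the band center and the Néel pattern, which carries no information about the field. Our theorem confines a conducting phase to infinite temperature or to atypical sectors, and does not decide what happens there. We also do not prove full MBL. The integrals of motion are not claimed to be complete, and energy transport and fractal dimensions are not controlled. We have not shown that the powers of $\beta B$ are optimal.

## Supplemental material

In this part, $\mathbb E$ denotes expectation over both the disorder and the thermal randomness.

### A. Worldlines and decay of correlations

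Order the fermions from left to right in each basis state, so that hops produce no signs. For $\beta<0$, also apply $c_{x\sigma}\to(-1)^xc_{x\sigma}$. Up to a constant, $\beta(H-\mu N)$ becomes

$$\mathsf H=\sum_x[\beta(\varepsilon_x-\mu)n_x+\theta_xm_x]-\sum_iK_i,\qquad\theta_x=\beta h_x/2\in[-\eta,\eta].$$

Here $K_i=K_i^0+\lambda$ acts on the bond $(i,i+1)$. The operator $K_i^0$ consists of hopping with amplitude $|\beta|$ and the term $-\beta Vn_in_{i+1}$. The constant $\lambda\ge A$ is fixed in Lemma 1. All matrix elements of $K_i$ are nonnegative.

Expanding $\mathrm{Tr}\,e^{-\mathsf H}$ in the $K_i$ gives a probability measure on *histories*. A history is a periodic trajectory $s(\tau)$, $0\le\tau\le1$, with finitely many marks on bonds. Each mark is a hop or a diagonal element of $K_i$. The configuration $s(0)$ has law $\langle s|\rho|s\rangle$.

A bond without marks is a *cut*, and weights factorize across a cut. All bonds of a set $Q$ are cuts with probability $\mathrm{Tr}\,e^{-\mathsf H_Q}/\mathrm{Tr}\,e^{-\mathsf H}$, where $\mathsf H_Q=\mathsf H+\sum_{i\in Q}K_i$.

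The worldline $X_k(\tau)$ of the $k$th particle closes on itself. Its spin enters the weight only through $e^{-\sigma_k\vartheta_k}$, where $\vartheta_k=\int_0^1\theta_{X_k(\tau)}d\tau$. Put $a_y=-\tanh\vartheta_k$ if $X_k(0)=y$, and $a_y=0$ if $y$ is empty. Then $|a_y|\le\eta$, and we have:

**(I)** Given the disorder and all $n_y,a_y$, the variables $m_y\in\{\pm n_y\}$ are independent with means $a_y$.

Write $Y_y=(\varepsilon_y,h_y,n_y,a_y,m_y)$. It is determined by the disorder and history between the two cuts, or chain ends, that enclose $y$.

**Lemma 1.** *For a suitable $\lambda=\lambda(A)$ and every disorder realization:*

*(a) $c\,e^{-\mathsf H}\le e^{-\mathsf H_{\{i\}}}\le e^{-\mathsf H}$.*

*(b) Two independent histories, possibly of different chains, have a common cut in a given shared stretch of $r$ bonds, except with probability $Ce^{-c\sqrt r}$.*

*Proof.* Expand $K_i^0(\tau)=e^{\tau\mathsf H}K_i^0e^{-\tau\mathsf H}$, $|\tau|\le1$, in nested commutators with site and bond terms. Apart from scalars, these terms have norm at most $A$. Group the commutators by the number $j$ of steps that enlarge the support. There are two ways to enlarge it, and at most $2j+4$ terms lie inside it. The $j$th group therefore has norm at most

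$$A\sum_{k\ge j}\frac{(2A)^k}{k!}\binom kj2^j(2j+4)^{k-j}=A\,\frac{(4A)^j}{j!}\,e^{2A(2j+4)} .$$

Hence $\|K^0_i(\tau)\|\le C$. Discarding the terms of $\mathsf H$ farther than $q$ from the bond changes $K^0_i(\tau)$ by at most $C8^{-q}$.

The operator $\Gamma_i=e^{\mathsf H/2}e^{-\mathsf H_{\{i\}}/2}$ is $e^{-\lambda/2}$ times the ordered exponential of $-K_i^0(\tau)$ over $[0,\frac12]$. So it differs from its truncation $\Gamma_i^{(q)}$ by at most $C8^{-q}$. Fix $\lambda$ so large that both operators have singular values in $[c,1]$. The identity $e^{-\mathsf H_{\{i\}}}=e^{-\mathsf H/2}\Gamma_i\Gamma_i^\dagger e^{-\mathsf H/2}$ then gives (a).

For (b), we may assume that $r$ is large. Choose $q\ge c\sqrt r$ bonds in the stretch with spacing $2q+3$. Their truncations have disjoint supports. For a subset $Q$ of these bonds, remove them one at a time. This shows that $e^{\mathsf H/2}e^{-\mathsf H_Q/2}$ is within $Cq8^{-q}$ of $\prod_{i\in Q}\Gamma_i^{(q)}$.

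Put $P_i=\Gamma_i^{(q)}\Gamma_i^{(q)\dagger}$, so that $c\le P_i\le1$. All bonds of $Q$ are cuts with probability $\langle\prod_{i\in Q}P_i\rangle+O(q8^{-q})$. Let $P_i'$ be the corresponding operators for the second chain. By inclusion–exclusion, the probability that none of the $q$ bonds is a common cut is

$$\Big\langle\prod_i(1-P_i\otimes P_i')\Big\rangle+O(q4^{-q})\le Ce^{-cq}.\qquad∎$$

**Lemma 2.** *For every disorder realization, deleting one bond changes the joint law of the $Y_y$ at distance more than $r$ from it by at most $Ce^{-c\sqrt r}$ in total variation.*

*Proof.* Sample independent histories of the intact chain and of the chain without the bond. Except with probability $Ce^{-c\sqrt r}$, there is a common cut or a chain end within distance $r$ on each side. Exchange the two histories beyond the nearest common cut on each side. This is a weight-preserving involution of that event, and it exchanges the $Y_y$ in question. ∎

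The two halves of a chain with a deleted bond are independent, both at fixed disorder and after averaging over it. This gives:

**(II)** Functions of $(Y_y)_{y\le x}$ and of $(Y_y)_{y\ge x+r}$ that are bounded by 1 have covariance at most $Ce^{-c\sqrt r}$ in modulus. This holds at fixed disorder and under $\mathbb P$.

By Lemma 2, the law of $Y$ in any finite window converges as the chain grows to $\mathbb Z$. The limit $\mathbb P_\infty$ is stationary and inherits (I) and (II). Reversing all fields and spins shows that $\mathbb E m_y=\mathbb Ea_y=0$.

By Lemma 1(a), deleting a bond changes the normalized Gibbs state by at most constant factors in operator order. Deleting the two bonds around a site gives $\langle n_y\rangle\ge c$, so $\bar n:=\mathbb E_\infty n_0\ge c$. Deleting the two bonds around $[1,L]$ in a longer chain gives:

**(III)** $\mathbb P(E)\le C\,\mathbb P_\infty(E)$ for every event $E$ determined by the disorder and configuration on $[1,L]$.

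We need two moment bounds under $\mathbb P_\infty$, for $p\ge2$. Let $\mathcal F_t$ be generated by $(Y_y)_{y\le t}$. Suppose that $Z$ is centered, $|Z|\le1$, and $Z$ depends only on $(Y_y)_{y\ge t+r}$. Applying (II) to $Z$ and the sign of $\mathbb E[Z|\mathcal F_t]$ bounds the $L^1$ norm of $\mathbb E[Z|\mathcal F_t]$. Interpolation then gives

$$\|\mathbb E[Z|\mathcal F_t]\|_p\le Ce^{-c\sqrt r/p}.\tag{S1}$$

For martingale differences $D_j$, the inequalities of Burkholder [19] and Doob give
$$\Big\|\max_k\Big|\sum_{j\le k}D_j\Big|\Big\|_p\le Cp\Big(\sum_j\|D_j\|_p^2\Big)^{1/2}.$$

Now let $Z_y$ be a centered function of $Y_y$ with $|Z_y|\le1$. Write $Z_y=\sum_{r\ge0}(\mathbb E[Z_y|\mathcal F_{y-r}]-\mathbb E[Z_y|\mathcal F_{y-r-1}])$. For fixed $r$, these terms are martingale differences in $y$. Since $\sum_re^{-c\sqrt r/p}\le Cp^2$, we obtain

$$\Big\|\max_{k\le n}|Z_1+\dots+Z_k|\Big\|_p\le Cp^3\sqrt n.\tag{S2}$$

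### B. Correlation between field and spins

For $0<\zeta<1$, put $g_y=-\mathrm{sign}\,\theta_y$ if $|\theta_y|>(1-\zeta)\eta$, and $g_y=0$ otherwise. Since $\mathbb Eg_y=0$, property (II) gives $|\mathbb Eg_xa_y|\le C\eta e^{-c\sqrt{|x-y|}}$.

**Lemma 3.** *For a suitable $\zeta=\zeta(A)$, we have $\kappa:=\sum_y\mathbb E_\infty[g_0a_y]\ge c\eta$.*

*Proof.* Work on a finite chain. By (I), for every interval $I$ and every disorder realization,

$$\mathrm{Var}(M_I)\ge(1-\tanh^2\eta)\sum_{y\in I}\langle n_y\rangle\ge c|I|.\tag{S3}$$

The total spin $M=M_L$ commutes with $\mathsf H$, so $\partial\langle M\rangle/\partial\theta_y=-\mathrm{Cov}(m_y,M)$. By (II), this thermal covariance is bounded by $C$.

Let $\varphi(\theta)=\min\{1,(\eta-|\theta|)/(\zeta\eta)\}$. Then $\varphi(\pm\eta)=0$, $g_y=\zeta\eta\,\varphi'(\theta_y)$ and $\mathbb E[1-\varphi(\theta_y)]\le\zeta$. Integration by parts in $\theta_y$, followed by (S3), gives

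$$\sum_{x,y}\mathbb E[g_ya_x]=\sum_y\mathbb E[g_y\langle M\rangle]=\zeta\eta\sum_y\mathbb E[\varphi(\theta_y)\mathrm{Cov}(m_y,M)]\ge\zeta\eta(c-C\zeta)L .$$

Fix a small $\zeta$, divide by $L$, and let $L\to\infty$. ∎

### C. The alignment test

In this section we use $\mathbb P_\infty$ and place the origin at $x$. For each *scale* $R\in\{2,4,8,\dots\}$, define

$$\nu=\Lambda R^2,\qquad\delta=\Lambda R^6,\qquad b=\Lambda R^8,\qquad\ell=\nu b=\Lambda^2R^{10}.$$

We add a subscript $R$ when needed. These choices give

$$\frac1{\sqrt\nu}\le\frac\eta R,\qquad\sqrt{\frac\delta b}=\frac1R,\qquad\sqrt\ell=\frac\delta R .\tag{S4}$$

Label the particles to the right of the origin by $1,2,\dots$ and the others by $0,-1,\dots$. Let $\mathcal S(k)$ be the signed partial sum of their spins, with $\mathcal S(0)=0$. Let $\mathcal N(y)$, $\mathcal A(y)$ and $\mathcal M(y)$ be the signed partial sums of $n$, $a$ and $m$ over sites, all vanishing at $y=0$.

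Put $G_j=\sum_{(j-1)b<y\le jb}g_y$ and $k_j=\lfloor\bar njb\rfloor$. The test compares the field with the pattern read from offset $d$:

$$T(d)=\sum_{j=1}^\nu G_j\,[\mathcal S(d+k_j)-\mathcal S(d+k_{j-1})].$$

Call $d$ *near* if $|d|\le2\delta$, and *far* if $2b\le|d|\le4b_{2R}=1024b$. Put $C_1=2000/\bar n$. Let $\Omega_R$ be the event that $|\mathcal N(y)-\bar ny|\le\delta$ for all $|y|\le C_1\ell$. By (S2), (S4) and Markov's inequality with $p$ of order $R^{1/3}$, the event $\Omega_R$ fails with probability at most $Ce^{-cR^{1/3}}$.

**Lemma 4.** *For each near $d$, $\mathbb P_\infty(T(d)<\kappa\ell/2)\le Ce^{-cR^{1/7}}$. For each far $d$, $\mathbb P_\infty(T(d)\ge\kappa\ell/2)\le Ce^{-cR^{1/7}}$.*

*Proof.* By (S2), $\|G_j\|_p\le Cp^3\sqrt b$. We approximate $T$ in three steps.

*Step 1: spin noise.* Let $\bar T$ be $T$ with each spin replaced by its conditional mean in (I). Conditionally, $T-\bar T$ is a sum of independent centered terms, and each coefficient $G_j$ occurs at most $b$ times. Hoeffding's inequality gives

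$$\|T-\bar T\|_p\le C\sqrt p\,\Big\|\Big(b\sum_jG_j^2\Big)^{1/2}\Big\|_p\le Cp^4b\sqrt\nu\le Cp^4\eta\ell/R .$$

*Step 2: from labels to sites.* Put $z=0$ if $d$ is near and $z=\lfloor d/\bar n\rfloor$ if $d$ is far. In the second case $b\le|z|\le Cb$. Define

$$T^*=\sum_{j=1}^\nu Z_j,\qquad Z_j=G_j\,[\mathcal A(z+jb)-\mathcal A(z+(j-1)b)].$$

Let $\delta'=\lceil4\delta/\bar n\rceil$. On $\Omega_R$,
$$\mathcal N(z+jb-\delta')\le d+k_j\le\mathcal N(z+jb+\delta').$$
So $d+k_j=\mathcal N(y_j)$ for a site $y_j$ within $\delta'$ of $z+jb$. The partial sum of conditional means up to this label is $\mathcal A(y_j)$.

By (S2), the maximum of $|\mathcal A(y)-\mathcal A(z+jb)|$ over $|y-z-jb|\le\delta'$ has $L^p$ norm at most $Cp^3\eta\sqrt\delta$. Hölder's inequality gives

$$\|(\bar T-T^*)1_{\Omega_R}\|_p\le Cp^6\nu\eta\sqrt{b\delta}=Cp^6\eta\ell/R .$$

*Step 3: concentration.* Summing the decaying correlations $\mathbb Eg_xa_y$ gives $\mathbb EZ_j=\kappa b+O(\eta)$ for near $d$. For far $d$ the two blocks in $Z_j$ are disjoint, so $\mathbb EZ_j=O(\eta)$. Also $|Z_j|\le\eta b^2$, and $\|Z_j\|_p\le Cp^6\eta b$ by (S2).

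Each $Z_j$ depends on sites within $Cb$ of $jb$. Split the indices into $C$ residue classes, so that consecutive terms of a class are separated by at least $b$ sites. Subtract from each term its conditional expectation given all sites up to the end of the preceding term. This leaves martingale differences. By (S1), each subtracted quantity is within $C\eta b^2e^{-c\sqrt b/p}$ of $\mathbb EZ_j$ in $L^p$. Hence

$$\|T^*-\mathbb ET^*\|_p\le Cp^7\eta b\sqrt\nu+C\nu\eta b^2e^{-c\sqrt b/p}\le Cp^7\eta\ell/R .$$

The last step uses $b^2e^{-c\sqrt b/p}\le Cp^4$ and $b\ge R$.

On $\Omega_R$, therefore, $T(d)$ differs from $\kappa\ell$ (near) or from $0$ (far) by at most $Cp^7\eta\ell/R$ in $L^p$. Use $\kappa\ge c\eta$ and Markov's inequality with $p$ a small multiple of $R^{1/7}$. For bounded $R$ the claim is trivial. ∎

Let $\mathcal G_R$ be the event that all of the following hold:

- $\Omega_R$ occurs.
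- Fewer than $\delta/2$ near offsets have $T(d)<\kappa\ell/2$.
- Fewer than $\delta/2$ far offsets have $T(d)\ge\kappa\ell/2$.
- $|\mathcal M(y)|\le R\sqrt b$ for all $|y|\le\lceil4b/\bar n\rceil$.

There are at most $Cb=CR^2\delta$ offsets. By Lemma 4, (S2) and Markov's inequality, $\mathcal G_R$ fails with probability at most $CR^2e^{-cR^{1/7}}$. So the event $\mathcal E_R=\bigcap_{R'\ge R}\mathcal G_{R'}$ satisfies

$$\mathbb P_\infty(\mathcal E_R^c)\le Ce^{-cR^{1/7}}.\tag{S5}$$

### D. Proof of Theorem 1

Take $1\le x\le L/2$. For $L/2<x<L$, use the mirror construction, which is allowed because the total charge and spin are functions of the pattern.

*Construction.* Let $R_*$ be the largest scale with $C_1\ell_{R_*}\le L/2$, or $R_*=1$ if there is none. Extend $S$ by $S(k)=S(N)$ for $k>N$. For $R\le R_*$ and $k\ge0$, define

$$T_R[k]=\sum_{j=1}^\nu G_j\,[S(k+k_j)-S(k+k_{j-1})],$$

where the blocks of $G_j$ start at $x$. This quantity depends only on the pattern and the disorder. Say that $k$ *passes* at scale $R$ if $T_R[k+i]\ge\kappa\ell_R/2$ for more than half of the values $i=0,\dots,\delta_R-1$.

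For $2\le R\le2R_*$, let $\mathcal C_R$ be the set of integers $k\ge0$ that satisfy $|k-\lfloor\bar nx\rfloor|\le b_{2R_*}$ and pass at all scales from $R$ to $R_*$. These sets increase with $R$, and $\mathcal C_{2R_*}$ is nonempty. Let $f_x$ be the least element of the first nonempty set, and put

$$u_x=N_x-f_x,\qquad v_x=M_x-S(f_x).$$

Property (i) holds by construction.

*Size.* By (III), we may estimate probabilities by restricting a sample of $\mathbb P_\infty$ to $[1,L]$. Let $R\le R_*$, $k\ge0$ and $|k-N_x|\le4b_{2R}$. On $\Omega_R$, the test $T(k-N_x)$ reads only particles in $[1,L]$, so it equals $T_R[k]$. For $R\ge2R_*$ we have $x\le C_1\ell_R$, so $\Omega_R$ gives $|N_x-\lfloor\bar nx\rfloor|\le2\delta_R$.

We claim that on $\mathcal E_R$, for $R\le2R_*$,

$$\{k\ge0:|k-N_x|\le\delta_R\}\subset\mathcal C_R\subset\{k:|k-N_x|\le3b_R\}.\tag{S6}$$

For the first inclusion, all offsets $k+i-N_x$ are near at every scale from $R$ to $R_*$, so $k$ passes at those scales. Moreover, $|k-\lfloor\bar nx\rfloor|\le3\delta_{2R_*}\le b_{2R_*}$.

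The second inclusion holds for $R=2R_*$, because $b+2\delta\le3b$. We continue by downward induction. If $3b_R<|k-N_x|\le3b_{2R}$, all offsets $k+i-N_x$ are far at scale $R$, so $k$ does not pass. This proves (S6).

By (S6), $\mathcal C_R$ is nonempty, so it contains $f_x$ and $|u_x|\le3b_R$. For $R>2R_*$ the same bound holds on $\mathcal E_R$, since $|u_x|\le b_{2R_*}+2\delta_R$.

Next, $v_x$ is, up to sign, a sum of at most $|u_x|$ consecutive spins adjacent to the bond $(x,x+1)$. On $\Omega_R$ these spins lie within distance $\lceil4b_R/\bar n\rceil$. Thus, for every scale $R$, on $\mathcal E_R$,

$$|u_x|\le3\Lambda R^8,\qquad|v_x|\le\sqrt\Lambda\,R^5.\tag{S7}$$

Together with (S5) and (III), this proves (ii).

*Locality.* Given $r\le L$, let $R$ be the largest scale with $C_1\ell_{R^2}=C_1\Lambda^2R^{20}\le r/2$. If there is none, then $r\le C\Lambda^2$, and (iii) holds with zero approximants. Otherwise $R^2\le R_*$ and $R^{20}\ge cr/\Lambda^2$.

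Since $\delta_{2R^2}\ge3b_R$, we can apply (S6) at the scales $R$ and $2R^2$. It shows that on $\mathcal E_R$, for every scale $R'\le R$,

$$\mathcal C_{R'}=\{k\ge0:\ |k-N_x|\le3b_R,\ k\text{ passes at all scales from }R'\text{ to }R^2\}.$$

On $\Omega_{R^2}$, these tests read only fields and particles within distance $r$ of $x$, and they involve $k$ only through the offset $k-N_x$. The condition $k\ge0$ holds automatically unless this window reaches the left end of the chain, in which case the window determines $N_x$. So on $\mathcal E_R$ the window determines $u_x$ and $v_x$.

Define $u_x^{(r)}$ and $v_x^{(r)}$ by applying this rule to the window. Set them to zero if the rule gives no answer or violates (S7). They are then bounded by $r$, and they equal $u_x$ and $v_x$ on $\mathcal E_R$. By (ii), (III), (S5) and the Cauchy–Schwarz inequality,

$$\|u_x-u_x^{(r)}\|_2\le C\big(\|u_x\|_4+3\Lambda R^8\big)\,\mathbb P_\infty(\mathcal E_R^c)^{1/4}\le C\Lambda e^{-c(r/\Lambda^2)^{1/140}}.$$

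The same estimate holds for $v_x$, with prefactor $\sqrt\Lambda$. This proves (iii). ∎
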